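\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\id}{id}
\newcommand{\sk}{{\mathsf k}}
\newcommand{\gS}{\mathfrak S}
\newcommand{\gn}{\mathfrak n}
\newcommand{\bT}{\mathbf T}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\tw}{{\tilde w}}
\newcommand{\hw}{{\hat w}}
\newcommand{\hF}{{\hat F}}
\newcommand{\hG}{{\hat G}}
\newcommand{\ph}{\varphi}

\begin{document}

\title[Mirabolic RSK correspondence via a Jordan chain]
{The mirabolic Robinson-Schensted-Knuth correspondence via a Jordan chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
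Travkin proved that the Jordan types carried by a general conormal vector to a
$\GL(V)$-orbit in $\Fl(V)\times\Fl(V)\times V$ are computed by an insertion
algorithm, that they classify the orbits, and that they describe the two-sided
microlocal cells. We give a short proof of these results. Attaching a Jordan
chain to the vector identifies the conormal variety with a slice in the
Steinberg variety of a space of twice the dimension. The theorem of Spaltenstein
and Steinberg on the classical correspondence is not assumed; it follows from
the same construction.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $V$ be a vector space of dimension $N\ge1$ over an algebraically closed
field $\sk$ of any characteristic. If a nilpotent operator preserves a complete
flag, its Jordan types on the members of the flag form a standard tableau.
Spaltenstein~\cite{Sp2} and Steinberg~\cite{St} showed that a general nilpotent
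operator preserving two flags in relative position $w$ yields the two
Robinson-Schensted tableaux of $w$.

Travkin~\cite{T} found the analogue for two flags and a vector. Here the orbits
are indexed by permutations colored red and blue, and a conormal vector yields
two standard tableaux together with a partition $\theta$. His {\em mirabolic RSK
algorithm} computes these data for a general conormal vector
(\cite{T},~Theorem~2). The resulting map is a bijection, and the three shapes
determine the two-sided microlocal cell (\cite{T},~Proposition~1). These
statements make up Theorem~\ref{main} below, and the purpose of this note is to
prove them simply. We do not discuss the results of~\cite{T} on the Hecke
bimodule.

\subsection{}
The proof in~\cite{T} passes to a colored permutation of $3N$ letters, takes a
general conormal vector there, and uses it to cut out a subspace of dimension
$2N$. It applies the Spaltenstein-Steinberg theorem in that subspace, and then
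compares the subspace with $V$. Bijectivity is obtained from the irreducibility
of certain strata and from a count which rests on Zelevinsky's branching rule for
$\GL_N({\mathbb F}_q)$; a dimension formula is suggested as an alternative to the
count. Rosso~\cite{R} adapted Travkin's arguments to partial flags. Recently
Nguyen~\cite{N} described the algorithm by means of up and down operators,
referring to~\cite{T} for the classification of the components of the conormal
variety.

\subsection{}
A conormal vector involves two nilpotent operators $x$ and $y=x+v\otimes\ph$ on
$V$. We extend $x$ to an operator $u$ on a $2N$-dimensional space by attaching a
chain
$$f_N\mapsto f_{N-1}\mapsto\dots\mapsto f_1\mapsto v.$$
The map $\xi\mapsto\xi+\sum_m\ph(y^{m-1}\xi)f_m$ then intertwines $y$ with the
same operator $u$. Thus both flags become $u$-stable, and $\theta$ is the Jordan
type of $u$ without its first part.

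This construction has an explicit inverse (Proposition~\ref{slice}), and for
this reason it preserves general Jordan types (Proposition~\ref{general}). The
mirabolic problem is thereby reduced to the classical one. For $v=0$ the same
reduction strips off the first row of a tableau, so the classical problem is
solved as well, by induction (Corollary~\ref{classical}). No auxiliary space of
dimension $3N$, no irreducibility of strata, and no representation theory are
needed.

\subsection{}
Besides textbook facts on row insertion, we quote only the dimension
formula~\eqref{dim} for Springer fibers, and only for the statement about cells.

Several ideas come from earlier work. The permutation $\hw$ of~\ref{hat} is
Travkin's $w_1$, and the rank count in Lemma~\ref{position} follows the idea of
his Lemma~3. The description of orbits recalled in~\ref{orbits} follows his
argument. The relation between the first row and increasing subsequences is
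Schensted's~\cite{Sc}. Our normal form for $u$ is of the companion matrix kind
used in the slices of Mirkovi\'c and Vybornov~\cite{MV}. For partial
permutations, reductions to a larger symmetric group appear in~\cite{FN}
and~\cite{Si}. Corollary~\ref{classical} is the Spaltenstein-Steinberg theorem in
matrix form; other proofs can be found in~\cite{vL} and, through the theorems of
Greene, Gansner and Saks, in~\cite{BF}. Our contribution is
Propositions~\ref{slice} and~\ref{general} and the way they are used.

\section{Conormal vectors and the mirabolic algorithm}

\subsection{Orbits}\label{orbits}
For $w\in\gS_N$ write $p\prec q$ if $p<q$ and $w(p)<w(q)$. Two flags
$F,G\in\Fl(V)$ are in relative position $w$ if they have an {\em adapted basis}
$e_1,\dots,e_N$:
$$F_i=\langle e_p\mid p\le i\rangle,\qquad G_j=\langle e_p\mid w(p)\le j\rangle.$$
Then $G,F$ are in relative position $w^{-1}$. Let $\gn_F$ be the space of
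operators sending each $F_i$ into $F_{i-1}$. In an adapted basis,
\begin{equation}\label{nn}
\gn_F\cap\gn_G=\{(u_{pq})\mid u_{pq}=0\text{ unless }p\prec q\}.
\end{equation}
Let $w[i,j]$ be the word $w(1)\dots w(i)$ with the letters greater than $j$
erased. Its length $|w[i,j]|$ equals $\dim F_i\cap G_j$.

Let $RB$ be the set of pairs $\tw=(w,\beta)$, where $w\in\gS_N$ and
$\beta\subset\{1,\dots,N\}$ is closed downwards under $\prec$. A position $p$
and its letter $w(p)$ are {\em blue} if $p\in\beta$, and {\em red} otherwise. Let
$\Omega_\tw$ be the $\GL(V)$-orbit of $(F,G,\sum_{p\in\beta}e_p)$ in
$X=\Fl(V)\times\Fl(V)\times V$. Each orbit occurs in this way exactly
once~\cite{Sol,MWZ,T}. Indeed, the algebra $A$ of operators preserving $F$ and
$G$ is spanned by~\eqref{nn} and the diagonal matrices. So for any $v\in V$ we
have $Av=\langle e_p\mid p\in\beta\rangle$ with $(w,\beta)\in RB$. The orbit
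$A^\times v$ is constructible and dense in $Av$, hence is determined by $\beta$.

\subsection{The varieties $Y$ and $Z$}\label{YZ}
Put
$$Y=\{(F,G,v,x,y,\ph)\mid (F,G,v)\in X,\ x\in\gn_F,\ y\in\gn_G,\ \ph\in V^*,\
y=x+v\otimes\ph\}.$$
In the notation of~\cite{T}, $(F,G,x,y,\ph)=(F_1,F_2,u_1,-u_2,v^*)$. The variety
$Y$ is the zero fiber of the moment map on $T^*X$, that is, the union of the
conormal bundles to the orbits.\footnote{The stabilizers are cut out in $\GL(V)$
by affine linear equations. Hence they are smooth, and the orbit maps are
separable in any characteristic.}
These bundles are irreducible of dimension $\dim X=N^2$, so their closures
$Y_\tw$ are the irreducible components of $Y$. Removing the other components, we
see that
\begin{equation}\label{open}
\text{every dense open subset of $Y_\tw$ contains a nonempty set open in $Y$.}
\end{equation}
Let $Z$ be the variety of quadruples $(v,x,y,\ph)$ with $x$ and
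$y=x+v\otimes\ph$ nilpotent, and let $\pi\colon Y\to Z$ be the proper map which
forgets the flags. By definition, $\tw$ and $\tw'$ lie in the same {\em two-sided
microlocal cell} if $\pi(Y_\tw)=\pi(Y_{\tw'})$.

We write $J(x,E)$ for the Jordan type of $x$ on a subquotient $E$, and $\St(\nu)$
for the set of standard tableaux of shape $\nu$. For a tableau $T$, the entries
not exceeding $i$ form a subtableau $T_{\le i}$. To a point of $Y$ we attach
standard tableaux $T_1,T_2$ and a triple of partitions $\bt=(\nu,\theta,\nu')$ by
\begin{gather*}
\Sh\bigl((T_1)_{\le i}\bigr)=J(x,F_i),\qquad
\Sh\bigl((T_2)_{\le j}\bigr)=J(y,G_j),\\
\nu=J(x,V),\qquad\theta=J(x,V/\sk[x]v),\qquad\nu'=J(y,V),
\end{gather*}
where $\Sh$ denotes the shape. These data are given by rank conditions, so they
are constant on a dense open subset of $Y_\tw$. We denote their values there by
$\bt(\tw)$, $T_1(\tw)$, $T_2(\tw)$.

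\begin{Rem}
Let $\Fl_x$ be the variety of $x$-stable flags, and let $\Fl_x^T\subset\Fl_x$
consist of the flags with tableau $T$. In~\cite{T} the tableau $T_1(\tw)$ is
defined by asking that the first flag $F$ of a general point lie in the {\em
closure} of $\Fl_x^{T_1(\tw)}$. The two definitions agree: by~\eqref{open}, a
whole neighborhood of $F$ in $\Fl_x$ has the same tableau as $F$, so $F$ lies in
only one such closure. The same goes for $T_2(\tw)$.
\end{Rem}

\subsection{The algorithm}\label{algorithm}
Travkin's algorithm starts with an empty tableau and an auxiliary infinite row of
symbols $@$, each greater than all numbers. It reads $w(1),\dots,w(N)$ in turn. A
blue letter is row-inserted into the tableau. A red letter takes the place of the
leftmost greater entry of the auxiliary row, and that entry is row-inserted into
the tableau. The boxes created by these $N$ steps are recorded in $T_1$. Then the
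auxiliary row is inserted into the tableau, from left to right. Erasing the
symbols $@$ from the final tableau gives $T_2$, and erasing the first row from
its shape gives $\theta$. The output is $(\bt,T_1,T_2)$, where
$\bt=(\Sh T_1,\theta,\Sh T_2)$.

Let $\bT$ be the set of triples of partitions $(\nu,\theta,\nu')$ with
$|\nu|=|\nu'|=N$, $\nu_i\ge\theta_i\ge\nu_{i+1}$ and
$\nu'_i\ge\theta_i\ge\nu'_{i+1}$ for all $i$.

\begin{thm}[Travkin]\label{main}
a) For every $\tw\in RB$ the output of the algorithm is
$(\bt(\tw),T_1(\tw),T_2(\tw))$.

b) The algorithm is a bijection from $RB$ onto the set of all $(\bt,T_1,T_2)$
with $\bt=(\nu,\theta,\nu')\in\bT$, $T_1\in\St(\nu)$, $T_2\in\St(\nu')$.

c) We have $\pi(Y_\tw)=\pi(Y_{\tw'})$ if and only if $\bt(\tw)=\bt(\tw')$.
\end{thm}

Part b) is combinatorial and is proved in~\ref{proofb}. Parts a) and c) are
proved in section~\ref{end}.

\subsection{The permutation $\hw$}\label{hat}
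Call the letters $1,\dots,N$ {\em small} and $N+1,\dots,2N$ {\em large}. Let
$r_0$ be the set of large letters. For $i=1,\dots,N$ define a letter $\hw(i)$ and
an $N$-element set $r_i$ as follows.
\begin{itemize}
\item If $i$ is blue, then $\hw(i)=w(i)$ and $r_i=r_{i-1}$.
\item If $i$ is red, then $\hw(i)$ is the least element of $r_{i-1}$ greater than
$w(i)$, and $r_i$ is $r_{i-1}$ with this element replaced by $w(i)$.
\end{itemize}
Let $\hw(N+1)<\dots<\hw(2N)$ be the elements of $r_N$. This defines
$\hw\in\gS_{2N}$.

For a word $a$ with distinct letters, let $P(a)$ and $Q(a)$ be its insertion and
recording tableaux, and let $\Sh(a)$ be their shape. Let $\lambda_-$ denote a
partition $\lambda$ without its first part. The output of the algorithm is
\begin{equation}\label{output}
T_1=Q(\hw)_{\le N},\qquad T_2=P(\hw)_{\le N},\qquad\theta=\Sh(\hw)_-.
\end{equation}
Indeed, only the first $N$ places of the auxiliary row ever change. The symbols
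$@$ beyond them are inserted last and merely lengthen the first row. Numbering
the other $N$ symbols $@$ by $N+1,\dots,2N$ in their order of insertion turns the
inserted word into $\hw$, and such a renumbering commutes with row insertion
(\cite{Sta}, Lemma~7.11.6).

Call $\sigma\in\gS_{2N}$ {\em admissible} if both $\sigma$ and $\sigma^{-1}$
increase on $\{N+1,\dots,2N\}$. The large letters leave the sets $r_i$ in
increasing order, so $\hw$ is admissible.

\begin{lem}\label{bij}
The map $\tw\mapsto\hw$ is a bijection from $RB$ onto the set of admissible
permutations.
\end{lem}

\begin{proof}
The minimum of $r_{i-1}$ is the least red letter before position $i$, or $N+1$ if
there is none. So a coloring belongs to $RB$ exactly when $w(i)<\min r_{i-1}$ for
all blue $i$. Hence step $i$ is undone by the following rule. If $r_i$ has
elements less than $\hw(i)$, then $i$ is red, $w(i)$ is the greatest of them, and
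replacing it by $\hw(i)$ gives $r_{i-1}$. Otherwise $i$ is blue, $w(i)=\hw(i)$
and $r_{i-1}=r_i$. This proves injectivity.

Now apply this rule, for $i=N,\dots,1$, to any admissible $\sigma$, starting from
$r_N=\{\sigma(N+1),\dots,\sigma(2N)\}$. If $\sigma(i)$ is small, so is
$w(i)\le\sigma(i)$. If $\sigma(i)$ is large, the large elements of $r_i$ come
later in $\sigma$ and therefore exceed $\sigma(i)$. There are fewer than $N$ of
them, so $r_i$ also has small elements, and $w(i)$ is again small. Thus
$w\in\gS_N$, and $r_0$ is the set of large letters. The forward steps retrace the
backward ones, and $w(i)<\min r_{i-1}$ for blue $i$. So $\tw\in RB$ and
$\hw=\sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}.b)}\label{proofb}
Recall from~\cite{F}, \S1.1 and \S4.1, that $\sigma\mapsto(P(\sigma),Q(\sigma))$
is a bijection onto the pairs of standard tableaux of equal shape, that
$P(\sigma)=Q(\sigma^{-1})$, and that $\sigma(i)<\sigma(i+1)$ exactly when $i+1$
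stands strictly to the right of $i$ in $Q(\sigma)$. So $\sigma$ is admissible
exactly when in both tableaux the large entries run strictly from left to right.

Such a pair amounts to a shape $\lambda$ of size $2N$ and two standard tableaux
of shapes $\nu,\nu'$ of size $N$, where $\lambda/\nu$ and $\lambda/\nu'$ are
horizontal strips. Write $\lambda=(2N-|\theta|,\theta_1,\theta_2,\dots)$. The
strip conditions say that $(\nu,\theta,\nu')\in\bT$ and
$\lambda_1\ge\nu_1,\nu'_1$. The last inequalities are automatic, as
$|\theta|\le N$. It remains to use Lemma~\ref{bij} and~\eqref{output}. \qed

\section{$Y$ as a slice in the Steinberg variety of $\GL_{2N}$}

\subsection{}
Let $W=V\oplus L$, where $L$ has a basis $f_1,\dots,f_N$, and put
$L_i=\langle f_1,\dots,f_i\rangle$. Given $z=(F,G,v,x,y,\ph)\in Y$, define
$u\in\End(W)$, a map $b\colon V\to W$, and flags $\hF,\hG$ in $W$ by
\begin{gather}
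u|_V=x,\qquad uf_1=v,\qquad uf_m=f_{m-1}\quad(2\le m\le N),\label{u}\\
b(\xi)=\xi+\sum_{m=1}^N\ph(y^{m-1}\xi)f_m,\label{b}\\
\hF_i=F_i,\quad\hF_{N+i}=V\oplus L_i,\qquad
\hG_i=b(G_i),\quad\hG_{N+i}=b(V)\oplus L_i,\label{flags}
\end{gather}
where $0\le i\le N$. Put $\iota(z)=(\hF,\hG,u)$. Let $\Sigma$ be the variety of
all triples $(\hF,\hG,u)$ with $\hF,\hG\in\Fl(W)$ and
$u\in\gn_\hF\cap\gn_\hG$ such that
$$\hF_N=V,\qquad\hG_N\cap L=0,\qquad uf_m=f_{m-1}\quad(2\le m\le N).$$

We will use the following fact twice. If $u^d=0$ on a space $E$, then a stable
subspace or a quotient of $E$ which is a single Jordan block of size $d$ splits
off as a direct summand. This holds because $\sk[t]/(t^d)$ is both injective and
projective over itself.

\begin{prop}\label{slice}
The map $\iota$ is an isomorphism $Y\to\Sigma$. For every $z\in Y$, the operator
$u$ has a single Jordan block on each of $W/\hF_N$ and $W/\hG_N$, and for
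$i\le N$
\begin{equation}\label{types}
J(x,F_i)=J(u,\hF_i),\quad J(y,G_i)=J(u,\hG_i),\quad
J(x,V/\sk[x]v)=J(u,W)_-.
\end{equation}
\end{prop}

\begin{proof}
Let $u$ be given by~\eqref{u} with $x$ nilpotent; then $u$ is nilpotent. Every
complement $U$ to $L$ is the image of a unique map of the form
$b(\xi)=\xi+\sum_m\ph_m(\xi)f_m$ with $\ph_m\in V^*$. Put $\ph=\ph_1$ and
$y=x+v\otimes\ph$. Then
$$ub(\xi)=y\xi+\sum_{m<N}\ph_{m+1}(\xi)f_m,\qquad
by(\xi)=y\xi+\sum_{m\le N}\ph_m(y\xi)f_m.$$
So $U$ is $u$-stable if and only if $ub=by$, and this holds if and only if $b$ is
given by~\eqref{b} and $\ph y^N=0$. When $U$ is stable, $f_N$ generates $W/U$
under $u$. Then $W/U$ is a single Jordan block, and the stable subspaces
containing $U$ are exactly the $U\oplus L_i$. This applies in particular to
$U=V$.

For $z\in Y$ we have $y^N=0$, so these remarks show that $\iota(z)\in\Sigma$.
Conversely, take a point of $\Sigma$. Put $x=u|_V$ and $v=uf_1=u^Nf_N$, which
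lies in $\hF_N=V$. Obtain $b,\ph,y$ from $U=\hG_N$, and put $F_i=\hF_i$,
$G_i=b^{-1}(\hG_i)$. Since $ub=by$, we have $y\in\gn_G$. This gives a morphism
$\Sigma\to Y$, which is inverse to $\iota$ by the same remarks.

The first two equalities in~\eqref{types} follow from $u|_V=x$ and $ub=by$. The
Jordan block $C=\sk[u]f_N=\sk[x]v\oplus L$ has size $d\ge N$, so $u^d$ vanishes
on $V+C=W$. Hence $C$ splits off as a largest block, and $W/C=V/\sk[x]v$ has type
$J(u,W)_-$.
\end{proof}

\subsection{An example}
Let $N=2$, $w=21$, $\beta=\{1\}$, so that $\hw=2314$. A general conormal vector
has $v=e_1$, $\ph=ce_2^*$ with $c\ne0$, $y=0$, $xe_1=0$ and $xe_2=-ce_1$. The
flag $\hF$ is spanned successively by $e_1,e_2,f_1,f_2$, and $\hG$ by
$e_2+cf_1,e_1,f_1,f_2$. The basis $e_1,e_2,e_2+cf_1,f_2$ is adapted, and the
relative position is $2314$. The type of $u$ is $(3,1)=\Sh(\hw)$, and
$\bt(\tw)=((2),(1),(1,1))$.

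\subsection{The relative position of $\hF$ and $\hG$}
Let $h(q)$ be the greatest $m$ for which there is a chain of red positions
$p_1\prec\dots\prec p_m=q$; for blue $q$ put $h(q)=0$. For $i,j\le N$ let
$h_{i,j}$ be the maximum of $h$ on $R_{i,j}=\{q\le i\mid w(q)\le j\}$, or $0$ if
this set is empty. We have Schensted's equality
\begin{equation}\label{schensted}
h_{i,j}=\#\{a\in r_i\mid a\le j\}.
\end{equation}
Indeed, both sides vanish for $i=0$. Neither changes on passing from $i-1$ to
$i$, unless $i$ is red and $w(i)\le j$. In that case both obey the rule
$n_{i,j}=\max(n_{i-1,j},\,n_{i-1,w(i)}+1)$.

\begin{lem}\label{position}
For a general $z\in Y_\tw$ the flags $\hF,\hG$ are in relative position $\hw$.
\end{lem}

\begin{proof}
By $\GL(V)$-equivariance we may fix $F,G$, an adapted basis, and
$v=\sum_{p\in\beta}e_p$, and let $(x,y,\ph)$ be general in the conormal space.
The diagonal entries of the equation $y-x=v\otimes\ph$ give $\ph(e_p)=0$ for blue
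$p$. For red $p$ the $p$-th rows of $x$ and $y$ coincide. So in this case
$y_{pq}=0$ unless $p\prec q$, and then $q$ is red too. Therefore
\begin{equation}\label{chains}
\ph(y^{m-1}e_q)=\sum_{\substack{p_1\prec\dots\prec p_m=q\\ \text{all red}}}
\ph(e_{p_1})\,y_{p_1p_2}\cdots y_{p_{m-1}p_m}.
\end{equation}
The coordinates occurring here can be prescribed arbitrarily. Indeed, if $p$ is
blue and $q$ is red, then $p<q$ or $w(p)<w(q)$. So
$v\otimes\ph\in\gn_F+\gn_G$ for every $\ph$ vanishing on the blue basis vectors,
and afterwards any matrix from~\eqref{nn} may be added to both $x$ and $y$.
Distinct chains give distinct monomials in~\eqref{chains}, so at a general point
$$\ph(y^{m-1}e_q)\ne0\iff m\le h(q).$$

Let $i,j\le N$. The space $F_i\cap G_j$ has the basis $e_q$, $q\in R_{i,j}$. The
set $R_{i,j}$ is closed downwards, so $h$ takes all the values $1,\dots,h_{i,j}$
on it. Hence the functionals $\ph y^{m-1}$ with $m\le h_{i,j}$ are independent on
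$F_i\cap G_j$, having a triangular nonzero minor, while those with $m>h_{i,j}$
vanish there. By~\eqref{b}, their common kernel in $F_i\cap G_j$ is
$F_i\cap b(G_j)$. Thus
\begin{equation}\label{rank}
\dim\hF_i\cap\hG_j=|w[i,j]|-h_{i,j}=|\hw[i,j]|.
\end{equation}
The second equality follows from~\eqref{schensted}, because the letters
$w(1),\dots,w(i)$ are the small elements of $r_i$ together with the small letters
among $\hw(1),\dots,\hw(i)$.

Let $\sigma$ be the relative position of $\hF,\hG$. Since $u$ is a single Jordan
block on $W/\hF_N$, its matrix in a basis adapted to $\hF,\hG$ has
$u_{i,i+1}\ne0$ for $N<i<2N$. By~\eqref{nn}, $\sigma(i)<\sigma(i+1)$ for these
$i$. Exchanging the flags gives the same for $\sigma^{-1}$, so $\sigma$ is
admissible. By~\eqref{rank}, within the first $N$ positions $\sigma$ and $\hw$
have the same small letters in the same places. This determines an admissible
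permutation: the rest of the first $N$ positions hold $N+1,N+2,\dots$ in order,
and the unused letters follow in increasing order. Hence $\sigma=\hw$.
\end{proof}

\subsection{General Jordan types}
For a word $a=a_1\dots a_n$ with distinct letters, let $\Lambda(a)$ be the Jordan
type of a general $n\times n$ matrix whose $(p,q)$ entry vanishes unless $p<q$
and $a_p<a_q$. If two flags are in relative position $\sigma$, then
by~\eqref{nn} a general nilpotent operator preserving both has type
$\Lambda(\sigma[i,j])$ on the intersection of their $i$-th and $j$-th members.
The operator $u$ has a special form, but it has these same types.

\begin{prop}\label{general}
For a general $z\in Y_\tw$ and all $i,j\le2N$,
$$J(u,\hF_i\cap\hG_j)=\Lambda(\hw[i,j]).$$
\end{prop}

\begin{proof}
By~\eqref{open} there is a nonempty set $Y^\circ\subset Y_\tw$, open in $Y$, on
which Lemma~\ref{position} holds and the left hand sides are constant. Fix
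$z\in Y^\circ$, with $\iota(z)=(\hF,\hG,u)$, and put
$\gn=\gn_\hF\cap\gn_\hG$. For $u'\in\gn$ define $g\in\End(W)$ by
$$g|_V=\id,\qquad gf_m=(u')^{N-m}f_N\quad(1\le m\le N).$$
For $u'=u$ we get $g=\id$. So on an open neighborhood $\mathcal U$ of $u$ in
$\gn$ the operator $g$ is invertible and $\hG_N\cap gL=0$. For
$u'\in\mathcal U$ the triple $(g^{-1}\hF,g^{-1}\hG,g^{-1}u'g)$ lies in $\Sigma$.
Applying $\iota^{-1}$ to it gives a morphism $\rho\colon\mathcal U\to Y$ with
$\rho(u)=z$.

The set $\rho^{-1}(Y^\circ)$ is nonempty and open in the vector space $\gn$. So
it contains an element $u'$ which has type $\Lambda(\hw[i,j])$ on each
$\hF_i\cap\hG_j$. The triple $\iota(\rho(u'))$ is conjugate to $(\hF,\hG,u')$.
Hence the required equalities hold at the point $\rho(u')\in Y^\circ$, and
therefore on all of $Y^\circ$.
\end{proof}

\section{End of the proof of Theorem~\ref{main}}\label{end}

\subsection{The classical correspondence}
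We first apply Proposition~\ref{general} with all letters red.

\begin{cor}\label{classical}
$\Lambda(a)=\Sh(a)$ for every word $a$ with distinct letters.
\end{cor}

\begin{proof}
We use induction on the length, the empty word being trivial. We may assume that
$a=w\in\gS_N$. Take $\beta=\varnothing$ and a general $z\in Y_\tw$. Then $v=0$,
and $x=y$ is a general element of $\gn_F\cap\gn_G$, of type $\Lambda(w)$.

Put $d=h_{N,N}\ge1$. No chain has $d+1$ elements, so $x^d=0$. The subspace
$S=\hF_N\cap\hG_N$ of $V$ is the common kernel of $\ph,\ph x,\ph x^2,\dots$. So
$(V/S)^*$ is generated by $\ph$, and $V/S$ is a single Jordan block.
By~\eqref{rank} its size is $d$, so it splits off. Since $u|_S=x|_S$,
Proposition~\ref{general} gives
$$\Lambda(w)_1=d,\qquad\Lambda(w)_-=J(u,S)=\Lambda(\hw[N,N]).$$

On the other hand, all letters being red, the small elements of $r_i$ form the
first row of $P(w(1)\dots w(i))$, and $\hw[N,N]$ lists in order the letters
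bumped from the first row to the second. By~\eqref{schensted},
$$\Sh(w)_1=d,\qquad\Sh(w)_-=\Sh(\hw[N,N]).$$
The word $\hw[N,N]$ has length $N-d<N$, so the induction hypothesis applies.
\end{proof}

\subsection{Proof of Theorem~\ref{main}.a)}
Let $\tw\in RB$ be arbitrary and let $z\in Y_\tw$ be general.
Combining~\eqref{types}, Proposition~\ref{general} and
Corollary~\ref{classical}, we get for $i,j\le N$
$$J(x,F_i)=\Sh(\hw[i,2N]),\quad J(y,G_j)=\Sh(\hw[2N,j]),\quad
J(x,V/\sk[x]v)=\Sh(\hw)_-.$$
The first partition is the shape of $Q(\hw)_{\le i}$, by the definition of $Q$.
The second is the shape of $P(\hw)_{\le j}$, since letters greater than $j$ do
not affect the movement of the others. This is the output~\eqref{output}. \qed

\subsection{Proof of Theorem~\ref{main}.c)}
We use Spaltenstein's formula (\cite{Sp1}; see also~\cite{vL},~\S2): if $x$ has
type $\nu$, then for every $T\in\St(\nu)$ the set $\Fl_x^T$ is nonempty and
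locally closed, and
\begin{equation}\label{dim}
\dim\Fl_x^T=n(\nu):=\sum_i(i-1)\nu_i.
\end{equation}

The triple $\bt$ of a point of $Y$ depends only on its image in $Z$, and it
equals $\bt(\tw)=(\nu,\theta,\nu')$ on a dense open subset $B^\circ$ of the
closed irreducible set $B=\pi(Y_\tw)$. So $B$ determines $\bt(\tw)$.

Conversely, suppose that $\bt(\tw')=\bt(\tw)$. Over $B^\circ$ the fibers
$\Fl_x\times\Fl_y$ of $\pi$ have dimension $k=n(\nu)+n(\nu')$. Hence
$N^2=\dim Y_\tw\le\dim B+k$. Let $D$ be the constructible set of points of
$\pi^{-1}(B^\circ)$ with tableaux $T_1(\tw')$ and $T_2(\tw')$. By~\eqref{dim},
every fiber of $D\to B^\circ$ has dimension $k$, so $\dim D\ge N^2=\dim Y$. Thus
$D$ contains a dense open subset of some component of $Y$. A general point of
that component has the data $(\bt(\tw'),T_1(\tw'),T_2(\tw'))$, so by a) and b)
the component is $Y_{\tw'}$. Therefore $\pi(Y_{\tw'})\subset\pi(Y_\tw)$, and by
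symmetry the two are equal. \qed

\end{document}
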